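\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\I}{{\mathcal I}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\bew}{\noindent\underline{Proof.}\ }
\newcommand{\eb}{\hfill$\square$\smallskip}

\begin{document}
\begin{center}
{\Large\bf An even unimodular lattice of dimension 160\\[1mm]
with minimum at least 12.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{\baselineskip}

{\sc Abstract.}
{\small
We prove that there is an even unimodular lattice of dimension 160 and
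minimum at least 12. It is glued from two 80-dimensional lattices over the
icosian ring and admits $\SL_2(5)\times C_2$ as a group of automorphisms.
We also obtain such a minimum in every larger dimension divisible by 8, whereas
the argument of Conway and Thompson gives it only from dimension 176 on.
All numerical estimates can be checked by hand.
}

\section{Introduction}

An {\em even lattice} of dimension $n$ is a free $\Z$-module $L$ of rank $n$
with a positive definite quadratic form $Q:L\to\Z$. It is {\em unimodular} if
the bilinear form $(x,y):=Q(x+y)-Q(x)-Q(y)$ has determinant 1, and then 8
divides $n$. We call $(x,x)=2Q(x)$ the {\em norm} of $x$ and write $\min(L)$
for the least norm of a non-zero vector. A classical problem asks how large
$\min(L)$ can be for an even unimodular lattice of given dimension. Modular
forms give the upper bound $2\lfloor n/24\rfloor+2$, see
\cite[Chapter 7]{SPLAG}, and lattices attaining it are called {\em extremal}.
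Extremal lattices of minimum 8 have been constructed in dimensions 72
\cite{DIM72}, 80 \cite{BaNe} and 88 \cite{Sakamoto}.

For larger minima the standard existence proof is that of Conway and Thompson
\cite[Chapter II, \S 9]{MH}. By Siegel's mass formula, the weighted mean number
of vectors of norm $2s$ in an even unimodular lattice of dimension $n$ is
$$
\frac{n}{|B_{n/2}|}\sum_{d\mid s}d^{\,n/2-1},
$$
where $B_{n/2}$ is a Bernoulli number. Short vectors come in pairs $\pm x$, so
some lattice has none once their mean number is less than 2. The mean number of
non-zero vectors of norm at most 10 is about $132$ for $n=160$, about $2.9$ for
$n=168$ and about $0.05$ for $n=176$. So this argument yields minimum at least
12 from dimension 176 on, and only minimum at least 10 in dimensions 160 and
168. I know of no published improvement in these two dimensions.
Theorems \ref{large} and \ref{main} below show that {\em there is an even
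unimodular lattice of minimum at least $12$ in every dimension $n\geq160$ that
is divisible by $8$.}

\begin{center}
\begin{tabular}{|c|c|l|}
\hline
\multicolumn{3}{|c|}{Table 1: Some existence results for even unimodular lattices}\\
\hline\hline
minimum & dimension & ref.\\
\hline
$4$ & $24$ & \cite{SPLAG}\\
$6$ & $48$ & \cite{SPLAG}\\
$8$ & $72,\ 80,\ 88$ & \cite{DIM72}, \cite{BaNe}, \cite{Sakamoto}\\
$\geq10$ & $136,\ 144,\ \ldots$ & mass formula, \cite{MH}\\
$\geq12$ & $176,\ 184,\ \ldots$ & mass formula, \cite{MH}\\
$\geq12$ & $160,\ 168$ & this paper\\
\hline
\end{tabular}
\end{center}

We average over lattices on which a finite group acts, so that short vectors
come in long orbits. For lattices that need not be integral this idea was used
by Vance \cite{Vance} and Venkatesh \cite{Venkatesh}, and for orders in division
algebras by Gargava \cite{Gargava} and by Gargava and Serban \cite{GaSe}.
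The icosian ring provides orbits of length 120. This is enough from dimension
168 on, but not for dimension 160. There we prescribe a further automorphism of
order 2 and assemble the lattice from its fixed lattice and the orthogonal
complement, as is done for automorphisms of prime order in \cite{Aut} and
\cite{Fourth}. The glue is chosen at random. This doubles the length of the
orbits at little cost in the mean number of short vectors.

The result is a lower bound, and it does not determine the largest minimum in
these dimensions. In particular we do not decide whether extremal lattices
exist there, and the proof does not produce a Gram matrix.

\section{Icosian lattices}

Let $F:=\Q(\sqrt5)$, with ring of integers $R$, trace $\Tr$ and norm $N$. The
totally positive element $\delta:=(5+\sqrt5)/2$ generates the different of $F$.
The ring $R$ has class number one, and its totally positive units are squares.

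Let $\I$ be the icosian ring, a maximal order in the totally definite quaternion
algebra over $F$ that is unramified at all finite places. Write
$\nu(a)=a\overline a$ for the reduced norm. We use the following standard facts,
see \cite{Vigneras}. Every left ideal of $\I$ is principal. The elements of
reduced norm 1 form a group $\I^1\cong\SL_2(5)$ of order 120. If
$p\equiv\pm2\pmod5$ is a prime, then $R/pR\cong\F_{p^2}$ and
$\I/p\I\cong M_2(\F_{p^2})$, and $\nu$ reduces to the determinant.

\begin{defn}
An {\em icosian lattice} of rank $m$ is a left $\I$-module $\Lambda$, free of
rank $8m$ over $\Z$, with a totally positive definite $R$-quadratic form
$q:\Lambda\to R$ such that $q(ax)=\nu(a)q(x)$ for all $a\in\I$, $x\in\Lambda$,
and such that $b(x,y):=q(x+y)-q(x)-q(y)$ is unimodular over $R$.
For $\alpha\in R$ we put
$r_\Lambda(\alpha):=|\{x\in\Lambda\mid q(x)=\alpha\}|$.
\end{defn}

We regard $\Lambda$ as an even lattice by means of $Q(x):=\Tr(q(x)/\delta)$.
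Since $\delta$ generates the different, $b$ is unimodular over $R$ if and only
if $(\Lambda,Q)$ is unimodular. An example is $\I^m$ with
$q(x)=\sum_i\nu(x_i)$, whose underlying lattice is $E_8^m$. As $\I$ is an order
in a division algebra, $\I^1$ acts freely on $\Lambda\setminus\{0\}$.

\begin{remark}\label{coord}
Each $\alpha\in R$ has {\em coordinates} $(s,t)\in\Z^2$ with
$s\equiv t\pmod2$, defined by $\alpha/\delta=(s+t/\sqrt5)/2$, and every such
pair occurs. We have
$$
\Tr(\alpha/\delta)=s,\qquad N(\alpha)=\frac{5s^2-t^2}{4},
$$
and $\alpha$ is totally positive if and only if $|t|<\sqrt5\,s$. For
$s=1,2,3,4,5$ there are $2,5,6,9,12$ totally positive elements, and the
largest value of $N$ on them is $1,5,11,20,31$, respectively.
\end{remark}

\begin{lemma}\label{red}
Let $\Lambda$ be an icosian lattice of rank $m$, let $p\equiv\pm2\pmod5$ be a
prime, and put $\ell:=p^2$.
\begin{itemize}
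\item[(a)] There is a non-degenerate symplectic space $(W,\omega)$ of dimension
$2m$ over $\F_\ell$ and an identification $\Lambda/p\Lambda=W\oplus W$ with the
following properties. The ring $\I/p\I=M_2(\F_\ell)$ acts on pairs as on column
vectors. If $x\in\Lambda$ reduces to $(u,v)$, then $q(x)$ reduces to
$\omega(u,v)$.
\item[(b)] Call $\dim\langle u,v\rangle$ the {\em $p$-rank} of $x$. There are
$c_0,\ldots,c_\ell\in\I$ with $\nu(c_i)=p$ such that every vector of $p$-rank
$1$ has the form $c_iy$ for some $i$ and some $y\in\Lambda$.
\end{itemize}
\end{lemma}

\bew
(a) Let $e_{ij}$ be the matrix units and put $W:=e_{11}(\Lambda/p\Lambda)$. The
map $(u,v)\mapsto u+e_{21}v$ is an isomorphism of $M_2(\F_\ell)$-modules from
$W\oplus W$ onto $\Lambda/p\Lambda$. As $e_{11}$ and $e_{21}$ have determinant
0, the form $q$ vanishes on $W$ and on $e_{21}W$. Therefore
$$q(u+e_{21}v)=b(u,e_{21}v)=:\omega(u,v),$$
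and $\omega$ is non-degenerate because $b$ is. It is alternating since
$u+e_{21}u=(e_{11}+e_{21})u$ and $\det(e_{11}+e_{21})=0$.

(b) If $x$ has $p$-rank 1, the annihilator of $x+p\Lambda$ is one of the
$\ell+1$ minimal left ideals of $M_2(\F_\ell)$. The preimage of such an ideal
is a left ideal $\I d$ of index $\ell^2$ in $\I$. So $N(\nu(d))=\ell$, and
$\nu(d)$ is $p$ times a totally positive unit. After multiplying $d$ by a unit
of $R$ we have $\nu(d)=p$. Then $y:=dx/p$ lies in $\Lambda$ and
$x=\overline d\,y$.
\eb

We need some classical facts on Hilbert modular forms of even parallel weight
$k$ for $\SL_2(R)$, see \cite{Maass}, \cite[Chapter I]{Geer} and
\cite[Chapter 1]{Garrett}. The numbers $r_{\I^m}(\alpha)$ are the Fourier
coefficients of such a form of weight $2m$. The group $\SL_2(R)$ has one cusp.
The Eisenstein series with constant term 1 has, at a totally positive
$\alpha\in R$, the coefficient
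$$
e_k(\alpha)=\frac{C_k}{\zeta_F(k)}\sum_{\mathfrak a\mid\alpha R}
N(\mathfrak a)^{k-1},
\qquad\mbox{where}\quad
C_k:=\frac{(2\pi)^{2k}}{((k-1)!)^2\,5^{k-1/2}} .
$$
The coefficients of a cusp form are $O(N(\alpha)^{k/2})$. Hence
\begin{equation}\label{theta}
r_{\I^m}(\alpha)=e_{2m}(\alpha)+O(N(\alpha)^m).
\end{equation}

The next proposition takes the place of the Siegel--Weil formula \cite{Weil}.
We prove it directly by averaging over lifts of codes, as in \cite{GaSe}, but
with self-dual codes.

\begin{proposition}\label{mean}
For every $m\geq10$ there is a finite non-empty family ${\mathcal F}_m$ of
icosian lattices of rank $m$ such that
$$
\frac1{|{\mathcal F}_m|}\sum_{\Lambda\in{\mathcal F}_m}r_\Lambda(\alpha)
\leq1.001\,C_{2m}\,N(\alpha)^{2m-1}
$$
for all totally positive $\alpha\in R$ with $\Tr(\alpha/\delta)\leq9$.
\end{proposition}

\bew
Apply Lemma \ref{red} to $\I^m$ and a large prime $p\equiv\pm2\pmod5$. For each
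maximal totally isotropic subspace $U\leq W$ let $\Lambda_U\leq\I^m$ be the
preimage of $U\oplus U$. It is an $\I$-submodule of index $p^{4m}$ on which $q$
takes values in $pR$. So $(\Lambda_U,Q/p)$ is an even lattice of determinant 1,
and $(\Lambda_U,q/p)$ is an icosian lattice of rank $m$.

Fix $\alpha$, assume $\alpha\notin pR$, and choose $U$ uniformly at random.
We sort the vectors $x\in\I^m$ with $q(x)=p\alpha$ by their $p$-rank, and use
Witt's theorem to find the probability that $x\in\Lambda_U$.

No such $x$ has $p$-rank 0. By Lemma \ref{red}\,(b), at most
$(\ell+1)r_{\I^m}(\alpha)$ of them have $p$-rank 1, and each of these lies in
$\Lambda_U$ with probability $1/(\ell^m+1)$. For all the others $(u,v)$ is a
basis of a totally isotropic plane, so the probability is
$$
\frac{(\ell^m-1)(\ell^m-\ell)}{(\ell^{2m}-1)(\ell^{2m-1}-\ell)}
=\frac1{(\ell^m+1)(\ell^{m-1}+1)} .
$$
Since $e_{2m}(p\alpha)=(\ell^{2m-1}+1)e_{2m}(\alpha)$, equation (\ref{theta})
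shows that there are $e_{2m}(\alpha)\ell^{2m-1}+O(\ell^m)$ vectors of this last
kind. So the mean of $r_{\Lambda_U}(\alpha)$ tends to $e_{2m}(\alpha)$ as
$p\to\infty$. Finally
$$
e_{2m}(\alpha)\leq\zeta_F(2m-1)\,C_{2m}N(\alpha)^{2m-1}
\quad\mbox{and}\quad
\zeta_F(2m-1)\leq\zeta(19)^2<1.0001 .
$$
Only finitely many $\alpha$ are involved, so the lattices $\Lambda_U$ for one
sufficiently large $p$ form a family as required.
\eb

\begin{theorem}\label{large}
For every $m\geq21$ there is an even unimodular lattice of dimension $8m$ and
minimum at least $12$.
\end{theorem}

\bew
Put $k:=2m\geq42$. By Remark \ref{coord} and Proposition \ref{mean}, the mean
number of vectors with $1\leq Q(x)\leq5$ in a member of ${\mathcal F}_m$ is at
most $34\cdot1.001\cdot C_k31^{k-1}$. One has $C_{42}31^{41}<1.4$, and replacing
$k$ by $k+1$ multiplies $C_k31^{k-1}$ by $124\pi^2/(5k^2)<1$. So the mean is
less than 48. In each lattice the number of these vectors is a multiple of
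$|\I^1|=120$, hence it is zero for some member of ${\mathcal F}_m$.
\eb

\section{Automorphisms of type $2-(80,80)-80$.}

Let $A$ and $B$ be icosian lattices of rank 10. Lemma \ref{red} with $p=2$
attaches to them symplectic spaces $W_A$ and $W_B$ of dimension 20 over $\F_4$.
An isometry $f:W_A\to W_B$, applied to both components, gives an $\I$-linear
bijection $f:A/2A\to B/2B$ that preserves $q$ modulo 2. Put
$$
L_f:=\{(x,y)\in A\oplus B\mid f(x+2A)=y+2B\},
$$
with the quadratic form $\frac12(Q(x)+Q(y))$. So the pair $(x,y)$ has norm
$Q(x)+Q(y)$, and its two components have the same 2-rank.

\begin{proposition}\label{glue}
$L_f$ is an even unimodular lattice of dimension $160$. Let $X$ be the number
of its vectors of norm at most $10$ whose components have $2$-rank $2$.
\begin{itemize}
\item[(a)] $\Aut(L_f)$ contains a subgroup $G\cong\SL_2(5)\times C_2$, and $X$
is a multiple of $240$.
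\item[(b)] If $X=0$, $\min(A)\geq6$ and $\min(B)\geq6$, then $\min(L_f)\geq12$.
\end{itemize}
\end{proposition}

\bew
For $(x,y)\in L_f$ we have $q(x)+q(y)\in2R$, so $L_f$ is even. It has index
$2^{80}$ in $A\oplus B$, so its determinant is $(2^{80})^2/2^{160}=1$.

(a) The group $\I^1$ acts diagonally on $L_f$. Since $-y\equiv y\pmod{2B}$, the
map $\sigma:(x,y)\mapsto(x,-y)$ is also an automorphism. Put
$G:=\I^1\times\langle\sigma\rangle$. This group preserves the 2-rank. If $x$
and $y$ are both non-zero, then $(gx,\pm gy)=(x,y)$ with $g\in\I^1$ forces
$g=1$ and the sign $+$. So $G$ acts freely on the vectors counted by $X$.

(b) By assumption $Q\geq3$ on the non-zero vectors of $A$ and of $B$. Let
$0\neq(x,y)\in L_f$. If the 2-rank is 0, then $x\in2A$ and $y\in2B$, so
$Q(x)+Q(y)\geq4\cdot3$. If it is 1, then Lemma \ref{red}\,(b) gives $x=cx'$ with
$\nu(c)=2$ and $0\neq x'\in A$. Hence $Q(x)=2Q(x')\geq6$, and likewise
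$Q(y)\geq6$. If it is 2, then the norm is even and exceeds 10 because $X=0$.
\eb

The fixed lattice of $\sigma$ is $2A\oplus0$, which is isometric to $\sqrt2A$.
Its orthogonal complement is isometric to $\sqrt2B$, and their sum has index
$2^{80}$ in $L_f$. In the notation of \cite{Aut}, $\sigma$ has type
$2-(80,80)-80$.

\begin{proposition}\label{count}
Choose $A$ and $B$ independently and uniformly from ${\mathcal F}_{10}$, and
then choose $f$ uniformly among the isometries $W_A\to W_B$. The expected value
of $X$ is less than $154$.
\end{proposition}

\bew
Fix $A$ and $B$, and let $x\in A$ and $y\in B$ have 2-rank 2. The pair $(x,y)$
can lie in $L_f$ only if $q(x)+q(y)\in2R$. By Witt's theorem, $f(x+2A)$ is
uniformly distributed on the linearly independent pairs $(u,v)$ in $W_B$ for
which $\omega(u,v)$ is the reduction of $q(x)$. There are $(4^{20}-1)4^{19}$
such pairs if this reduction is non-zero, and $(4^{20}-1)(4^{19}-4)$ otherwise.
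In both cases $(x,y)\in L_f$ has probability less than $1.0001\cdot4^{-39}$.
Averaging over $A$ and $B$ with Proposition \ref{mean} gives
\begin{equation}\label{first}
\E(X)\leq1.003\cdot4^{-39}\,C_{20}^2\sum_{\alpha,\alpha'}
N(\alpha)^{19}N(\alpha')^{19}.
\end{equation}
Here $\alpha$ and $\alpha'$ run through the totally positive elements of $R$
with $\alpha+\alpha'\in2R$ and $\Tr((\alpha+\alpha')/\delta)\leq10$.

Let $(s,t)$ and $(s',t')$ be the coordinates of $\alpha$ and $\alpha'$. The
condition $\alpha+\alpha'\in2R$ means that $s+s'$ is even and
$t+t'\equiv s+s'\pmod4$. For given $s$ and $s'$ there are two possible classes
for $t$ modulo 4, and each determines the class of $t'$. For any class $j$,
$$
\sum_{\substack{t\equiv j\ (4)\\ t^2<5s^2}}\Big(\frac{5s^2-t^2}4\Big)^{19}
\leq\Big(\frac{5s^2}4\Big)^{19}\sum_{t\equiv j\ (4)}e^{-19t^2/(5s^2)}
\leq\Big(\frac{5s^2}4\Big)^{19}w_s ,
$$
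where
$$w_s:=\sum_{i\in\Z}e^{-304\,i^2/(5s^2)} .$$
The second inequality holds because, by Poisson summation, the sum of a centred
Gaussian over a coset of $4\Z$ is largest for the coset $4\Z$ itself. So
(\ref{first}) yields
\begin{equation}\label{second}
\E(X)\leq1.003\,K\sum_{s,s'}w_sw_{s'}\Big(\frac{ss'}{25}\Big)^{38}.
\end{equation}
The sum is over the 25 pairs of positive integers with $s+s'$ even and at most
10, and
$$
K:=2\cdot4^{-39}\,C_{20}^2\,\Big(\frac{125}4\Big)^{38}
=\frac{\pi^{80}\,5^{75}}{2^{73}\,(19!)^4}<75.8 .
$$
The numbers $w_s$ increase with $s$, and
$$
w_4<1.05,\qquad w_5<1.18,\qquad w_6<1.38,\qquad w_9<2.05 .
$$
This gives the bounds in Table 2.

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
\multicolumn{4}{|c|}{Table 2: Upper bounds for the terms of (\ref{second})}\\
\hline\hline
$(s,s')$ & $w_sw_{s'}$ & $(ss'/25)^{38}$ & contribution\\
\hline
$(5,5)$ & $1.18^2$ & $1$ & $1.393$\\
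$(4,6),\ (6,4)$ & $1.05\cdot1.38$ & $0.212$ & $0.615$\\
$(3,7),\ (7,3)$ & $1.05\cdot2.05$ & $0.0014$ & $0.007$\\
20 pairs with $ss'\leq16$ & $2.05^2$ & $10^{-7}$ & $0.001$\\
\hline
\end{tabular}
\end{center}

\noindent
The sum in (\ref{second}) is therefore less than $2.02$, and
$\E(X)<1.003\cdot75.8\cdot2.02<154$.
\eb

\begin{theorem}\label{main}
There is an even unimodular lattice of dimension $160$ and minimum at least
$12$ whose automorphism group contains $\SL_2(5)\times C_2$.
\end{theorem}

\bew
Choose $(A,B,f)$ at random as in Proposition \ref{count}. Since $X$ is a
multiple of 240, the probability that $X\neq0$ is less than $154/240<0.642$.

By Remark \ref{coord} and Proposition \ref{mean}, the expected number of
vectors $x\in A$ with $1\leq Q(x)\leq2$ is at most
$7\cdot1.001\cdot C_{20}5^{19}<0.02$. The number of such vectors is a multiple
of 120, so $\min(A)<6$ has probability less than $0.001$. The same holds for
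$B$.

Hence the three hypotheses of Proposition \ref{glue}\,(b) hold simultaneously
with probability greater than $1-0.642-0.002>1/3$. For every such triple
$L_f$ is a lattice as claimed.
\eb

\begin{remark}
The method does not reach dimension $152$. There Siegel's formula gives a mean
of about $4900$ vectors of norm $10$, which is far above the order of the group
used here.
\end{remark}

\end{document}
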